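\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IM}{Im}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oi}{\mathbf{i}}
\newcommand{\oj}{\mathbf{j}}
\newcommand{\ok}{\mathbf{k}}
\newcommand{\wN}{\widetilde{N}^{11}}
\newcommand{\wF}{\widetilde{F}}

\title[Skew torsion and the Gromoll--Meyer sphere]{Skew torsion and the extrinsic geometry of the Gromoll--Meyer sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian, Tang and Yan identified the nonnegatively curved and the Einstein metrics in a family $g_{(r_1,r_2)}$ of left invariant metrics on $Sp(2)$. They used this family to exhibit $Sp(2)$ as an isoparametric hypersurface, and the Gromoll--Meyer sphere as a transnormal hypersurface of positive Ricci and quasi-positive sectional curvature. We give a short proof of these theorems. It rests on a connection with skew torsion, defined by one Lie bracket, which displays the curvature as a single square plus a term with the sign of $2-r_1-r_2$.
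\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mil56} showed that a smooth manifold can be homeomorphic to $S^7$ without being diffeomorphic to it. The first such manifold found to carry nonnegative sectional curvature was the Gromoll--Meyer sphere $\Sigma^7$ \cite{GM74}. Let $Sp(2)$ be the group of unitary $2\times2$ matrices over the quaternions $\mathbb H$, and let $S^3\subset\mathbb H$ be the group of unit quaternions. Then $\Sigma^7$ is the orbit space of the free action
\[
\phi_0(q,Q)=q\,Q\diag(\bar q,1),\qquad q\in S^3,\quad Q\in Sp(2).
\]
Metrics of almost positive curvature on $\Sigma^7$ were built in \cite{Wil01,EK08}, and constructions of positive curvature are given in the preprints \cite{PW08,Ouy26,GFL26}. Qian, Tang and Yan \cite{QTY19} studied instead the metrics that $Sp(2)$ and $\Sigma^7$ inherit as hypersurfaces. The purpose of this note is a simpler proof of their theorems.

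A smooth function $F$ on a Riemannian manifold is \emph{transnormal} when $|\nabla F|^2$ is a smooth function of $F$. It is \emph{isoparametric} when, moreover, $\Delta F$ is a continuous function of $F$. Its regular levels are then called transnormal or isoparametric hypersurfaces, and its singular levels focal submanifolds; see \cite{Wan87}. A metric has \emph{quasi-positive} curvature if its sectional curvature is nonnegative everywhere and positive on all planes at some point.

For $r=(r_1,r_2)$ with $r_1,r_2>0$, let $g_r$ be the left invariant metric on $Sp(2)$ with
\begin{equation}\label{metric}
g_r(\xi,\xi)=\frac{r_1}{2}|x|^2+|y|^2+\frac{r_2}{2}|z|^2,\qquad
\xi=\begin{pmatrix}x&y\\-\bar y&z\end{pmatrix}\in\mathfrak{sp}(2),
\end{equation}
where $x,z\in\IM\mathbb H$ and $y\in\mathbb H$. Everything else depends on the following result.

\begin{thm}[\cite{GT14,QTY19}]\label{main}
\textup{(1)} The metric $g_r$ has nonnegative sectional curvature exactly when $r_1+r_2\le2$.

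\textup{(2)} It is Einstein exactly when $r=(1,1)$ or $r=(\frac12,\frac12)$.
\end{thm}

\begin{rem}
Cheeger's construction \cite{Che73} covers only $r_1,r_2\le1$. We know two earlier proofs of (1). In \cite{QTY19} the curvature is expanded in quaternionic coordinates. The shorter proof is in Section~2 of the preprint of Ge and Tang \cite{GT14}, and follows Grove and Ziller \cite{GZ00}. It computes the O'Neill term of a semi-Riemannian submersion $Sp(2)\times S^3\times S^3\to Sp(2)$, expands the resulting squares, whose coefficients have either sign, and regroups them. Both proofs get necessity from a plane whose entries solve two quadratic equations.

Our curvature identity (Lemma~\ref{identity}) is equivalent to theirs. What is new is its derivation, which needs neither the submersion nor the expansion: the identity is read off from one auxiliary connection. A rescaling replaces the quadratic equations. In (2), Schur's lemma replaces the off-diagonal Ricci computation that is omitted in \cite{QTY19}.
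\end{rem}

For the remaining statements assume $r_1+r_2\le2$. Give $M^{14}=Sp(2)\times S^4$ the product of $g_r$ with the metric of the unit sphere $S^4\subset\mathbb R\oplus\mathbb H$. Let $\wN$ be its Riemannian quotient by the free isometric $S^3$-action
\[
\phi_1\big(p,(Q,t_1,t_2)\big)=\big(Q\diag(\bar p,1),\,t_1,\,pt_2\big).
\]
The group $Sp(2)$ acts on $\wN$ by left multiplication, and its orbits are the levels of the function $\wF[Q,t_1,t_2]=t_1$. The principal orbits are $Sp(2)_\theta=\wF^{-1}(\cos\theta)$, $0<\theta<\pi$.

\begin{thm}[\cite{QTY19}]\label{iso}
\textup{(1)} Each $Sp(2)_\theta$ is an isoparametric hypersurface diffeomorphic to $Sp(2)$. For the normal pointing along $\nabla\wF$, its principal curvatures are
\[
\mu=\frac{\cot\theta}{1+\frac{2}{r_1}\sin^2\theta}\quad\text{and}\quad 0,
\]
with multiplicities $3$ and $7$. The orbit $Sp(2)_{\pi/2}$ is the fixed set of the isometry $t_1\mapsto-t_1$ and is totally geodesic.

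\textup{(2)} The two singular orbits are the focal submanifolds. They are totally geodesic and diffeomorphic to $S^7$.
\end{thm}

\begin{prop}[\cite{QTY19}]\label{function}
The function $\wF$ is isoparametric, with
\[
|\nabla\wF|^2=1-\wF^2,\qquad
\Delta\wF=-\Big(1+\frac{3}{1+\frac{2}{r_1}(1-\wF^2)}\Big)\wF .
\]
\end{prop}

Finally, let $N^8$ be the Riemannian quotient of $\wN$ by the free isometric $S^3$-action
\[
\phi_2\big(q,[Q,t_1,t_2]\big)=[qQ,\,t_1,\,t_2\bar q].
\]
Write $F$ for the function that $\wF$ induces on $N^8$, and put $\Sigma^7_\theta=F^{-1}(\cos\theta)$ for $0<\theta<\pi$.

\begin{thm}[\cite{QTY19}]\label{trans}
\textup{(1)} One has $|\nabla F|^2=1-F^2$, so $F$ is transnormal. Every $\Sigma^7_\theta$ is diffeomorphic to $\Sigma^7$, and both focal submanifolds $F^{-1}(\pm1)$ are diffeomorphic to $S^4$. The focal submanifolds and $\Sigma^7_{\pi/2}$ are totally geodesic.

\textup{(2)} The metric induced on every $\Sigma^7_\theta$ has both positive Ricci curvature and quasi-positive sectional curvature.
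\end{thm}

\begin{rem}
The proof of Ricci positivity in \cite{QTY19} has seven cases. We replace them by the fact that a nonzero element of $\mathfrak{sp}(2)$ has a centralizer of dimension at most $4$. Centralizers were used to study the Ricci curvature of biquotients in \cite{ST04}. The argument for quasi-positivity is essentially that of \cite{GM74} and \cite{QTY19}.
\end{rem}

Section~2 proves Theorem~\ref{main}. The foliation of $\wN$ is treated in Section~3, and the transnormal system on $N^8$ in Section~4. Only textbook facts are used without proof.

\section{Curvature of the left invariant metrics on $Sp(2)$}

We write $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $\kappa(u,v)=g(R(u,v)v,u)$. Our tool is a classical fact about skew torsion (see \cite{Agr06} for the subject), whose proof we include.

\begin{lem}\label{torsion}
Let $D$ be a metric connection on $(M,g)$ with torsion $-T$, and suppose that $g(T(u,v),w)$ is alternating. Then
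\[
\kappa(u,v)=g\big(R^D(u,v)v,u\big)+\tfrac14|T(u,v)|_g^2 .
\]
\end{lem}

\begin{proof}
The connection $D+\frac12T$ is metric and torsion free, so it is the Levi-Civita connection $\nabla$. With $T_u=T(u,\cdot)$, this gives
\[
R^D(u,v)=R(u,v)-\tfrac12(\nabla_uT)_v+\tfrac12(\nabla_vT)_u+\tfrac14[T_u,T_v].
\]
Apply this to $v$ and pair with $u$. The two derivative terms vanish, because covariant derivatives of a $3$-form are $3$-forms. The last term gives $\frac14g(T_uv,T_vu)=-\frac14|T(u,v)|_g^2$.
\end{proof}

Identify $\mathfrak{sp}(2)$ with the left invariant vector fields. Let $\fk_1,\fm,\fk_2$ be the subspaces with coordinates $x,y,z$ in \eqref{metric}, and let $\fk=\fk_1\oplus\fk_2$. The $\fk_i$ are commuting subalgebras, $[\fk,\fm]\subset\fm$, and $[\fm,\fm]\subset\fk$. Let $\langle\,,\rangle$ be the bi-invariant metric $g_{(1,1)}$, with norm $|\cdot|$, and let $\|\cdot\|$ be the norm of $g_r$. Then $g_r=\langle P\,\cdot\,,\cdot\rangle$, where $P=r_i$ on $\fk_i$ and $P=1$ on $\fm$. Put $E=1-P$. Since conjugation by a diagonal matrix of $Sp(2)$ commutes with $P$, right translation by it is an isometry of $g_r$.

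For $\xi=A+X$ and $\eta=B+Y$, with $A,B\in\fm$ and $X,Y\in\fk$, set
\[
a=[A,B],\qquad b=[X,Y],\qquad c=[PX,B]+[A,PY],
\]
and $T=T(\xi,\eta)=a+b+c$. Thus $a,b\in\fk$ and $c\in\fm$.

If $A,B$ have coordinates $y,y'$, then $a=2\diag\big(\IM(y'\bar y),\IM(\bar y'y)\big)$. Both products have modulus $|A||B|$ and real part $\langle A,B\rangle$. Hence the components $a_i\in\fk_i$ of $a$ satisfy
\begin{equation}\label{balance}
|a_1|^2=|a_2|^2=2|A\wedge B|^2 .
\end{equation}

\begin{lem}\label{identity}
Let $\delta=(1-r_1)^3+(1-r_2)^3$. For all $r_1,r_2>0$, the curvature of $g_r$ is
\begin{align}
\kappa(\xi,\eta)&=\tfrac14\|T\|^2+\langle a+Pb,Ea\rangle\label{first}\\
&=\big\|\tfrac12T+Ea\big\|^2+2\delta\,|A\wedge B|^2.\label{second}
\end{align}
\end{lem}

\begin{proof}
Define a left invariant connection by
\[
D_\xi\eta=[EX,B].
\]
It is metric, because $D_\xi$ is zero on $\fk$ and skew on $\fm$. Its torsion is $[EX,B]+[A,EY]-[\xi,\eta]=-T$. For $C\in\fm$ and $Z\in\fk$,
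\[
g_r(T,C+Z)=\langle[X,Y],PZ\rangle+\langle[A,B],PZ\rangle+\langle[B,C],PX\rangle+\langle[C,A],PY\rangle .
\]
This is invariant under cyclic permutations of $\xi,\eta,C+Z$, since $P$ is a scalar on each $\fk_i$. It is skew in $\xi,\eta$, so it is alternating.

The curvature $R^D(\xi,\eta)=[D_\xi,D_\eta]-D_{[\xi,\eta]}$ is zero on $\fk$. On $\fm$ it equals
\[
\ad\big(E^2b-E(a+b)\big)=-\ad\big(E(a+Pb)\big).
\]
Therefore $g_r(R^D(\xi,\eta)\eta,\xi)=\langle a+Pb,Ea\rangle$, and Lemma~\ref{torsion} gives \eqref{first}.

Since $a+Pb=P(a+b)+Ea$, formula \eqref{first} reads
\[
\kappa=\tfrac14\|T\|^2+g_r(T,Ea)+|Ea|^2=\big\|\tfrac12T+Ea\big\|^2+|Ea|^2-\|Ea\|^2 .
\]
Finally $|Ea|^2-\|Ea\|^2=\langle E^3a,a\rangle=2\delta|A\wedge B|^2$ by \eqref{balance}.
\end{proof}

\begin{rem}
At $r=(1,1)$, $D$ is the flat connection of Cartan and Schouten \cite{CS26}. In general $g_r$ is naturally reductive \cite{DZ79}, with canonical connection $[EX,\eta]$. We obtain $D$ from the latter by discarding its action on $\fk$.
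\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(1)}]
Cubing is odd and increasing, so $\delta$ has the sign of $2-r_1-r_2$. Sufficiency is therefore immediate from \eqref{second}.

For necessity take
\[
A=\begin{pmatrix}0&\oj\\ \oj&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
X=P^{-1}\diag(\oi,\oi).
\]
Then $a=\diag(-2\oj,2\oj)$, and $[PX,B]=0$ because $B$ is real. Since $[\oi,\ok]=-2\oj$, some $Y\in\diag(\mathbb R\ok,\mathbb R\ok)$ solves the linear equation $[X,Y]=-a-2Ea$. Replacing $X,Y$ by $tX,t^{-1}Y$ does not change $[X,Y]$, so \eqref{second} gives
\[
\kappa(A+tX,\,B+t^{-1}Y)=\frac{1}{4t^2}\big|[A,PY]\big|^2+2\delta .
\]
If $r_1+r_2>2$, this is negative for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(2)}]
Conjugation by $\diag(p,q)$, $p,q\in S^3$, is an isometry that acts by $(x,y,z)\mapsto(px\bar p,\,py\bar q,\,qz\bar q)$. The representations $\fk_1,\fm,\fk_2$ are irreducible and pairwise inequivalent. By Schur's lemma, the Ricci operator is a scalar on each of them.

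Let $\xi,\eta$ be $g_r$-orthonormal, and recall that the nonzero entry of a unit vector of $\fk_i$ has squared modulus $2/r_i$. By \eqref{first} and \eqref{balance}, $\kappa(\xi,\eta)$ equals
\[
\begin{array}{ll}
\frac14\|b\|^2=\frac{2}{r_i}&\text{for }\xi,\eta\in\fk_i,\\[3pt]
0&\text{for }\xi\in\fk_1,\ \eta\in\fk_2,\\[3pt]
\frac14\|c\|^2=\frac{r_i}{2}&\text{for }\xi\in\fk_i,\ \eta\in\fm,\\[3pt]
\sum_i(1-\frac34r_i)|a_i|^2=4-\frac32(r_1+r_2)&\text{for }\xi,\eta\in\fm.
\end{array}
\]
Summing, we find that $g_r$ is Einstein if and only if
\[
2r_1+\frac4{r_1}=2r_2+\frac4{r_2}=12-3(r_1+r_2).
\]
The first equation says that $r_1r_2=2$ or $r_1=r_2$. If $r_1r_2=2$, the second gives $r_1+r_2=\frac{12}5$, contrary to $(r_1+r_2)^2\ge4r_1r_2$. If $r_1=r_2$, it becomes $(r_1-1)(2r_1-1)=0$.
\end{proof}

\section{The isoparametric foliation on $\wN$}

Each $\phi_1$-orbit with $t_2\ne0$ has exactly one point at which $t_2$ is real and positive. So $(Q,\theta)\mapsto[Q,\cos\theta,\sin\theta]$ identifies $Sp(2)\times(0,\pi)$ with the dense open set $\{t_2\neq0\}\subset\wN$. At such a point the vertical vectors are $(-Q\diag(u,0),\,0,\,u\sin\theta)$ with $u\in\IM\mathbb H$. The length of a vector in a quotient is the least length of its lifts, and
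\[
\min_u\Big(\frac{r_1}2|x-u|^2+|u|^2\sin^2\theta\Big)=\lambda|x|^2,
\qquad\text{where}\quad\frac1\lambda=\frac2{r_1}+\frac1{\sin^2\theta}.
\]
Hence, as in \cite{Che73,QTY19}, the metric on this set is
\begin{equation}\label{normal}
d\theta^2+g_{(2\lambda(\theta),\,r_2)},\qquad 0<2\lambda(\theta)<r_1 .
\end{equation}

One observation yields all the totally geodesic submanifolds.

\begin{lem}\label{reflection}
Let a compact group $H$ act on $M^{14}$ through a free isometric action on $Sp(2)$ and an orthogonal action on the coordinate $t_2$. In $M^{14}/H$, the sets $\{t_1=0\}$ and $\{t_2=0\}$ are the fixed sets of the isometries $t_1\mapsto-t_1$ and $t_2\mapsto-t_2$. In particular they are totally geodesic.
\end{lem}

\begin{proof}
Both maps commute with $H$, so they descend to isometries. They leave $Q$ unchanged, while no nontrivial element of $H$ does. So they preserve an orbit only if they fix its points.
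\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso} and Proposition~\ref{function}]
For a metric $d\theta^2+g_\theta$, the second fundamental form of a level with respect to $-\partial_\theta$ is $\frac12\partial_\theta g_\theta$. By \eqref{normal}, the principal curvatures are $\lambda'/2\lambda=\mu$ on $\fk_1$ and $0$ on $\fm\oplus\fk_2$. Since $\wF=\cos\theta$, we get
\[
|\nabla\wF|^2=\sin^2\theta,\qquad \Delta\wF=-\cos\theta-3\mu\sin\theta .
\]
These are the equations of Proposition~\ref{function}, and they extend to all of $\wN$ by continuity. Thus the $Sp(2)_\theta$ are isoparametric, and the focal submanifolds are $\wF^{-1}(\pm1)$. Each of the latter is $Sp(2)/\diag(S^3,1)$, which the second column of $Q$ identifies with $S^7$. Lemma~\ref{reflection}, applied to $\phi_1$, gives the remaining assertions.
\end{proof}

\section{The transnormal system on $N^8$}

\begin{proof}[Proof of Theorem~\ref{trans}\,\textup{(1)}]
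We have
\[
\phi_2\big(q,[Q,\cos\theta,\sin\theta]\big)=[qQ,\cos\theta,\bar q\sin\theta]=[\phi_0(q,Q),\cos\theta,\sin\theta].
\]
So by \eqref{normal}, the dense open set $\{t_2\ne0\}\subset N^8$ is $\Sigma^7\times(0,\pi)$ with the metric $d\theta^2+h_\theta$, where $h_\theta$ is the quotient of $g_{(2\lambda(\theta),r_2)}$ by $\phi_0$. Hence $\Sigma_\theta^7=(\Sigma^7,h_\theta)$, and $F=\cos\theta$ satisfies $|\nabla F|^2=1-F^2$. Each focal submanifold is the quotient of $S^7\subset\mathbb H^2$ by the Hopf action, that is, $S^4$.

Finally, $N^8$ is the quotient of $M^{14}$ by the action
\[
(p,q)\cdot(Q,t_1,t_2)=\big(qQ\diag(\bar p,1),\,t_1,\,pt_2\bar q\big)
\]
of $S^3\times S^3$. If $(p,q)$ fixes $Q$, the second column gives $q=1$ and then the first gives $p=1$. So Lemma~\ref{reflection} shows that $\Sigma^7_{\pi/2}$ and $F^{-1}(\pm1)$ are totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}\,\textup{(2)}]
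Use the notation of Section~2 for the metric $g_{(2\lambda,r_2)}$. Since $2\lambda+r_2<2$, we have $\delta>0$. By O'Neill's formula \cite{ONe66}, a plane tangent to $\Sigma^7_\theta$ has at least the curvature of its horizontal lift. So $h_\theta$ is nonnegatively curved, and the lift of a flat plane, spanned by $Q\xi$ and $Q\eta$, has $\kappa(\xi,\eta)=0$. By \eqref{second} this forces $A\wedge B=0$ and then $T=0$. Thus $a=b=c=0$, and we obtain
\begin{equation}\label{flat}
A\wedge B=0,\qquad [P\xi,P\eta]=a+P^2b+c=0 .
\end{equation}

Suppose that a nonzero vector, with horizontal lift $Q\xi$, has zero Ricci curvature. Then every plane containing it is flat, so by \eqref{flat} the element $P\xi\neq0$ commutes with a $7$-dimensional subspace. But $P\xi$ is conjugate to some $\diag(\alpha\oi,\beta\oi)\ne0$, on which at most one of the four positive roots $2\alpha,\,2\beta,\,\alpha\pm\beta$ vanishes. Its centralizer therefore has dimension at most $2+2=4$. This contradiction shows that the Ricci curvature is positive.

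At $Q=I$ the vertical space of $\phi_0$ is $\fk_2$, so the horizontal space is $\fk_1\oplus\fm$. Suppose that a plane in it satisfies \eqref{flat}. Since $A\wedge B=0$, we may choose its basis with $\eta=\diag(x',0)\ne0$. If $\xi$ has coordinates $(x,y,0)$, the first row of $[P\xi,P\eta]=0$ gives $[x,x']=0$ and $x'y=0$. Then $\xi$ is a real multiple of $\eta$, which is absurd. Hence every plane at the image of $I$ has positive curvature.
\end{proof}

\begin{thebibliography}{QTY19}

\bibitem[Agr06]{Agr06} I. Agricola, \emph{The Srn\'\i\ lectures on non-integrable geometries with torsion}, Arch. Math. (Brno) \textbf{42} (2006), suppl., 5--84.

\bibitem[CS26]{CS26} \'E. Cartan and J. A. Schouten, \emph{On the geometry of the group-manifold of simple and semi-simple groups}, Proc. Akad. Wetensch. Amsterdam \textbf{29} (1926), 803--815.

\bibitem[Che73]{Che73} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

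\bibitem[DZ79]{DZ79} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 215.

\bibitem[EK08]{EK08} J.-H. Eschenburg and M. Kerin, \emph{Almost positive curvature on the Gromoll-Meyer sphere}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3263--3270.

\bibitem[GT14]{GT14} J. Q. Ge and Z. Z. Tang, \emph{An exotic sphere with positive curvature}, arXiv:1412.0982. (We refer only to Propositions 2.2 and 2.3.)

\bibitem[GM74]{GM74} D. Gromoll and W. Meyer, \emph{An exotic sphere with nonnegative sectional curvature}, Ann. of Math. \textbf{100} (1974), 401--406.

\bibitem[GZ00]{GZ00} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem[GFL26]{GFL26} S. Guo, E. X. Fang and J. Lu, \emph{A two-stage construction of positive curvature on the Gromoll-Meyer sphere}, arXiv:2609.12882.

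\bibitem[Mil56]{Mil56} J. Milnor, \emph{On manifolds homeomorphic to the $7$-sphere}, Ann. of Math. \textbf{64} (1956), 399--405.

\bibitem[ONe66]{ONe66} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[Ouy26]{Ouy26} Z. Ouyang, \emph{A positively curved metric on the Gromoll-Meyer sphere}, arXiv:2609.11484.

\bibitem[PW08]{PW08} P. Petersen and F. Wilhelm, \emph{An exotic sphere with positive sectional curvature}, arXiv:0805.0812.

\bibitem[QTY19]{QTY19} C. Qian, Z. Z. Tang and W. J. Yan, \emph{Extrinsic geometry of the Gromoll-Meyer sphere}, arXiv:1912.02431.

\bibitem[ST04]{ST04} L. Schwachh\"ofer and W. Tuschmann, \emph{Metrics of positive Ricci curvature on quotient spaces}, Math. Ann. \textbf{330} (2004), 59--91.

\bibitem[Wan87]{Wan87} Q.-M. Wang, \emph{Isoparametric functions on Riemannian manifolds. I}, Math. Ann. \textbf{277} (1987), 639--646.

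\bibitem[Wil01]{Wil01} F. Wilhelm, \emph{An exotic sphere with positive curvature almost everywhere}, J. Geom. Anal. \textbf{11} (2001), 519--560.

\end{thebibliography}

\end{document}
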